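\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\F{\mathcal F_Q}
\def\I{\mathcal I}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\T{\mathcal T}
\def\H{\mathcal H}
\def\Cap{\operatorname{Cap}}
\def\Var{\operatorname{Var}}
\def\dist{\operatorname{dist}}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\eps{\varepsilon}
\def\vphi{\varphi}

\title[Conical singularities of convex charged drops]{Conical singularities of charged liquid drops under a convexity constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider convex minimizers of Rayleigh's energy for a conducting drop in $\R^3$. We prove that, for large charge, minimizers among bodies of revolution are singular: they coincide with a circular cone along all but a small fraction of their length. Without symmetry assumptions, we show that rescaled minimizers converge to a single right circular cone, so that the symmetry between the two ends is broken. Finally, for every charge, we prove that Taylor's angle bounds the opening of circular conical points and that Taylor's equilibrium solution never arises as a blow-up.
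\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shape of an isolated conducting drop $E\subset\R^3$ carrying a charge $Q>0$. Its energy is
\[
\F(E):=P(E)+Q^2\I(E),\qquad
\I(E):=\min_{\mu}\int_{E\times E}\frac{d\mu(z)\,d\mu(z')}{|z-z'|},
\]
where $P$ is the perimeter and $\mu$ ranges over the probability measures on $E$. We study the problem
\begin{equation}\label{pb}
\min\{\F(E):\ E\text{ convex body},\ |E|=1\}
\end{equation}
and its axisymmetric version
\begin{equation}\label{pbrev}
\min\{\F(E):\ E\text{ convex body of revolution},\ |E|=1\}.
\end{equation}

Rayleigh \cite{Ray} found that the ball loses linear stability at a critical charge, which is $Q^2=6$ in our units. Strongly electrified drops are observed to develop pointed tips \cite{Zel}. Taylor \cite{Tay} explained them by an explicit solution: the electric and capillary pressures can balance on a circular cone, provided its half-angle is $\beta_T\approx49.3^\circ$. It has been difficult to find such tips in a variational setting, because without constraints $\F$ has no minimizers, not even local ones \cite{GNR15,MN}. We refer to \cite{DHV} for partial regularity in a regularized model, and to \cite{GVW,HuKa} for related work on the equations of electrohydrodynamics.

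Goldman, Novaga and Ruffini \cite{GNR} showed that \eqref{pb} has a solution for every $Q$, and their proof also applies to \eqref{pbrev}. They proved that minimizers of the planar logarithmic problem are always $C^{1,1}$. In $\R^3$ they conjectured instead that, beyond a critical charge, minimizers develop singularities shaped as circular cones of a prescribed angle. Whether conical singularities can appear among convex sets is also one of the open problems listed in \cite[Section 4]{GR}. Since then, Prunier \cite{Pru} has proved that the ball solves \eqref{pb} for small $Q$. Lamboley and Prunier \cite{LP} have obtained $C^{1,1}$ regularity in every dimension for perturbations of the perimeter which are Lipschitz with respect to the volume, a property that $\I$ does not have. To our knowledge, no singular minimizer was known for the Coulomb interaction in $\R^3$.

We write points as $z=(x,y)\in\R\times\R^2$ and set
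\[
L_Q:=\Big(\frac{8Q^2\log Q}{\sqrt{3\pi}}\Big)^{2/3},\qquad
\theta_Q:=\frac{3}{8Q^2\log Q}.
\]
Our main result is that conical singularities do appear in \eqref{pbrev}.

\begin{theorem}\label{teocone}
For every $\eps\in(0,1)$ there is $Q_\eps$ with the following property. If $Q\ge Q_\eps$ and $E$ is a minimizer of \eqref{pbrev}, then, up to a rigid motion, $E\subset\{0\le x\le L\}$ and
\[
E\cap\{x\le(1-\eps)L\}=\{(x,y):\ |y|\le x\tan\beta,\ x\le(1-\eps)L\},
\]
where $|L/L_Q-1|\le\eps$ and $|\tan\beta/\theta_Q-1|\le\eps$.
\end{theorem}

The proof starts from a description of the minimizers which needs no symmetry. By \cite[Theorem 1.4]{GNR}, minimizers of \eqref{pb} divided by $L_Q$ converge to a unit segment. We identify the shape of this needle.

\begin{theorem}\label{teoshape}
Let $E_Q$ be minimizers of \eqref{pb} or of \eqref{pbrev}. Up to rigid motions, as $Q\to+\infty$,
\[
\Big\{\Big(\frac{x}{L_Q},\frac{y}{\theta_QL_Q}\Big):\ (x,y)\in E_Q\Big\}\longrightarrow\{(x,y):\ |y|\le x\le1\}
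\]
in the Hausdorff topology. In particular, for $Q$ large no minimizer has a center of symmetry.
\end{theorem}

Thus the optimal drop is not a spindle with two equal tips, but has one sharp end and one blunt end. Our last theorem holds for every charge and clarifies the role of Taylor's angle. A more precise form is Theorem \ref{thmtaylor}.

\begin{theorem}\label{teotaylor}
Let $Q>0$ and let $E$ be a minimizer of \eqref{pb} or of \eqref{pbrev}. Assume that the tangent cone of $E$ at $p\in\partial E$ is a circular cone of half-angle $\beta<\pi/2$. Then $\beta\le\beta_T$, and no blow-up of $E$ and of its potential at $p$ is Taylor's solution. If $E$ is a body of revolution, then $E$ coincides with its tangent cone in a neighborhood of $p$.
\end{theorem}

These results answer the question of \cite{GNR} for axisymmetric drops. There is a critical charge $Q_c\in[\sqrt{3/2},+\infty)$, the infimum of the charges for which a minimizer of \eqref{pbrev} has a conical point (for the lower bound see Remark \ref{remball}). Every conical point is the vertex of an exact circular cone. Its angle, however, is not prescribed: it is at most $\beta_T$, and it tends to zero as $Q\to+\infty$. At the tip the electric pressure strictly exceeds the capillary one, and the cone is held in place by the convexity constraint.

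We stress what is not proved. We do not know whether minimizers of \eqref{pb} are bodies of revolution, so the existence of singular points without a symmetry assumption remains open (see Remark \ref{remsym}). For \eqref{pb} we obtain Theorems \ref{teoshape} and \ref{teotaylor}, and the following immediate consequence of Theorem \ref{teocone}.

\begin{corollary}
For $Q$ large, every minimizer of \eqref{pb} either has a conical tip as in Theorem \ref{teocone} or is not a body of revolution.
\end{corollary}

Let us describe the proofs. To leading order, all double cones with the same length and width have the same energy. The single cone is selected only by the third term in the expansion of the capacity in powers of $1/\log Q$. We derive this expansion in Section \ref{seccap}, uniformly over convex profiles, and use it in Section \ref{secshape}. It relies on the classical line-charge method for slender conductors (see \cite{HK}) and on the method of parallel sets \cite{PS}.

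Convergence to a cone says nothing about the tip at small scales. In Section \ref{seccone} we exploit that, near a thin tip, the potential decays with an exponent of order $1/\log Q$, so that attaching a spike saves more electrostatic energy than it costs in area. An iteration of De Giorgi type then produces a true vertex, and two further variations straighten the profile. Spikes have been used as competitors in Newton's problem of minimal resistance \cite{Pla}, and the saturation of a convexity constraint is a known phenomenon in planar shape optimization \cite{LNP}. In Section \ref{sectaylor} we show that Taylor's solution is unstable even under deformations which preserve convexity.

\section{Capacity of slender convex bodies}\label{seccap}

We first recall some potential theory (see \cite{Lan}). The capacity $\Cap:=1/\I$ is monotone, subadditive and $1$-homogeneous, and the capacity of a ball is its radius. For a convex body $E$, let $\mu_E$ be the optimal measure, normalized to have mass $\Cap(E)$, and set
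\[
u_E:=\mu_E*|\cdot|^{-1},\qquad v_E:=1-u_E.
\]
The measure $\mu_E$ lives on $\partial E$. The function $u_E$ is continuous, equal to $1$ on $E$ and harmonic elsewhere. Moreover $4\pi\Cap(E)=\int|\nabla u_E|^2$, and this is the least Dirichlet energy of a function which is at least $1$ on $E$ and vanishes at infinity.

If $E\subset K$ are convex bodies, then $\int\nabla u_K\cdot\nabla u_E=4\pi\Cap(E)$, so that $4\pi(\Cap(K)-\Cap(E))=\int|\nabla(u_K-u_E)|^2$. Since $u_K-u_E=v_E$ on $K$, we deduce
\begin{align}
\Cap(K)-\Cap(E)&\ge\frac1{4\pi}\int_{K\setminus E}|\nabla v_E|^2,\label{gain1}\\
\Cap(K)-\Cap(E)&\ge\Cap(S)\min_Sv_E^2\quad\text{for every convex body }S\subset K.\label{gain2}
\end{align}

Let $\C$ be the set of continuous concave functions $f\ge0$ on $[0,1]$ with $\int_0^1f=\frac12$. They satisfy
\begin{equation}\label{fbounds}
\tfrac12\min(x,1-x)\le f(x)\le1,\qquad |f'(x)|\le\frac{f(x)}{\min(x,1-x)}.
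\end{equation}
For $f\in\C$ and $\theta>0$ we define
\[
Z_{\theta,f}:=\{0\le x\le1,\ |y|\le\theta f(x)\},\qquad
\Lambda:=2\log\frac1\theta,\qquad
w_f(x):=\log\frac{4x(1-x)}{f(x)^2}.
\]
We put $\Var w:=\int_0^1w^2-(\int_0^1w)^2$, and denote by $B_\rho$ the closed disk of radius $\rho$ in $\R^2$.\footnote{The notation $a\les b$ means $a\le Cb$, with $C$ an absolute constant unless otherwise stated.} By \eqref{fbounds}, $|w_f|\les|\log(x(1-x))|$.

\begin{lemma}\label{slender}
As $\theta\to0$, uniformly in $f\in\C$,
\[
\I(Z_{\theta,f})=\Lambda+\int_0^1w_f-\frac{\Var w_f}{\Lambda}+o\Big(\frac1\Lambda\Big).
\]
\end{lemma}

\begin{proof}
{\it Step 1 (Line charges):} For a Lipschitz function $g$ on $[0,1]$, let
\[
U_g(x,t):=\int_0^1\frac{g(s)\,ds}{\sqrt{(x-s)^2+t^2}},\qquad
\T g(x):=\int_0^1\frac{g(s)-g(x)}{|x-s|}\,ds.
\]
Then $U_g(x,|y|)$ is the potential of the charge $g\,dx$ placed on the axis. Let $\delta:=\Lambda^{-5}$. Writing $g(s)=g(x)+(g(s)-g(x))$, we find for $x\in[\delta,1-\delta]$ and $0<t\le\theta$,
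\begin{equation}\label{line}
U_g(x,t)=g(x)\log\frac{4x(1-x)}{t^2}+\T g(x)
+O\big(\theta^2\delta^{-2}\|g\|_\infty+\theta\|g'\|_\infty\big).
\end{equation}
Splitting the integral at $|x-s|=\Lambda^{-m}$, for any fixed $m\ge1$, gives
\[
\|\T g\|_\infty\les m\log\Lambda\,\|g\|_\infty+\Lambda^{-m}\|g'\|_\infty.
\]
For smooth $g$, differentiating in the variables $(x,s-x)$ gives $\|(\T g)'\|_\infty\le2\|g'\|_\infty+\|g''\|_\infty$. Finally, $\T1=0$ and $\int_0^1\T g=0$.

\medskip
{\it Step 2 (An almost optimal charge):} Extend $w_f|_{[\delta,1-\delta]}$ by constants to a continuous function on $\R$, and mollify it at scale $\Lambda^{-8}$. By \eqref{fbounds}, the resulting function $w$ satisfies
\[
|w|\les\log\Lambda,\qquad |w'|+|w''|\les\Lambda^{13},\qquad
|w-w_f|\les\Lambda^{-3}\ \text{ on }[\delta,1-\delta].
\]
Let $\mathcal Ag:=wg+\T g$ and
\[
g:=\frac1\Lambda\Big(1-\frac{\mathcal A1}{\Lambda}+\frac{\mathcal A^21}{\Lambda^2}\Big).
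\]
Here $\mathcal A1=w$ and $\mathcal A^21=w^2+\T w$. By Step 1, $|\mathcal A^k1|\les(\log\Lambda)^k$ for $k\le3$, and the Lipschitz constant of $g$ is bounded by a power of $\Lambda$. In particular $0<g\le2/\Lambda$. Since $(\Lambda+\mathcal A)g=1+\Lambda^{-3}\mathcal A^31$, \eqref{line} yields
\begin{equation}\label{almostone}
U_g(x,\theta f(x))=1+o(\Lambda^{-2})\qquad\text{for }x\in[\delta,1-\delta].
\end{equation}
Moreover,
\begin{equation}\label{mass}
\int_0^1g=\frac1\Lambda\Big(1-\frac1\Lambda\int_0^1w_f+\frac1{\Lambda^2}\int_0^1w_f^2+o(\Lambda^{-2})\Big).
\end{equation}

\medskip
{\it Step 3 (Comparison):} Let $Z:=Z_{\theta,f}$ and $Z':=Z\cap\{\delta\le x\le1-\delta\}$. Since $U_g$ decreases in $t$, \eqref{almostone} and Fubini's theorem give
\[
(1-o(\Lambda^{-2}))\Cap(Z')\le\int U_g\,d\mu_{Z'}=\int_0^1u_{Z'}(x,0)\,g(x)\,dx\le\int_0^1g.
\]
By subadditivity, $\Cap(Z)\le\Cap(Z')+2(\delta+\theta)$.

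Conversely, let $\tilde g:=g\chi_{[2\delta,1-2\delta]}$. Then $U_{\tilde g}\le1+o(\Lambda^{-2})$ on $\partial Z$. For $x\in[\delta,1-\delta]$ this follows from \eqref{almostone}, while for the other $x$ we have $U_{\tilde g}\les\Lambda^{-1}\log\Lambda$. Hence
\[
\int_0^1\tilde g=\int U_{\tilde g}\,d\mu_Z\le(1+o(\Lambda^{-2}))\Cap(Z).
\]
Therefore $\Cap(Z)$ has the expansion \eqref{mass}, and we conclude by taking reciprocals.
\end{proof}

Let now $E$ be any convex body such that
\begin{equation}\label{position}
[0,L]\times\{0\}\subset E\subset[0,L]\times\R^2.
\end{equation}
Let $E_x\subset\R^2$ be its slices and $h(x,\cdot)$ their support functions. The mean $r(x)$ of $h(x,\cdot)$ over the unit circle is the perimeter of $E_x$ divided by $2\pi$. Since $h$ is concave in $x$, we can write
\begin{equation}\label{profile}
r(x)=\rho f(x/L)\quad\text{with }f\in\C,\qquad \theta:=\rho/L.
\end{equation}
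We have $0\le h\le\pi\rho$, because $0\in E_x$. The coarea formula and the planar isoperimetric inequality give
\begin{equation}\label{PV}
P(E)\ge\pi\rho L,\qquad |E|\le\pi\rho^2L\int_0^1f^2.
\end{equation}
The next lemma says that, up to a small error, round slices also have the largest capacity.

\begin{lemma}\label{round}
If $E$ satisfies \eqref{position} and $\theta<1/4$, then
\[
\Cap(E)\le L\big(\Cap(Z_{\theta,f})+C\theta^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We may take $L=1$. Let $\delta:=\theta^{1/2}$. Define $\tilde E$ by $\tilde E_x:=E_x$ on $[\delta,1-\delta]$, by $\tilde E_x:=\frac x\delta E_\delta$ on $[0,\delta]$, and by $\tilde E_x:=\frac{1-x}\delta E_{1-\delta}$ on $[1-\delta,1]$. By subadditivity, $\Cap(E)\le\Cap(\tilde E)+C\delta$.

For $x\notin[0,1]$ we use the convention $\tilde E_x=\{0\}$. Since $h$ is concave in $x$ with values in $[0,\pi\theta]$, the map $x\mapsto\tilde E_x$ is $\pi\delta$-Lipschitz for the Hausdorff distance. Let $\tilde r\le r$ be the mean radius of $\tilde E_x$. Let $U(x,|y|)$ be the potential of the convex body of revolution $\tilde Z\subset Z_{\theta,f}$ with profile $\tilde r$, and set
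\[
\zeta(x,y):=\tilde r(x)+\dist(y,\tilde E_x),\qquad u(x,y):=U(x,\zeta(x,y)).
\]
Then $u=1$ on $\tilde E$. Outside $\tilde E$ we have $|\nabla_y\zeta|=1$ and $|\partial_x\zeta|\le2\pi\delta$, so that $|\nabla u|\le(1+2\pi\delta)|\nabla U|(x,\zeta)$. By Steiner's formula, the curve $\{\zeta(x,\cdot)=t\}$ has length $2\pi t$ for every $t>\tilde r(x)$. The coarea formula in each slice then gives $\Cap(\tilde E)\le(1+2\pi\delta)^2\Cap(\tilde Z)$, and the claim follows.
\end{proof}

\section{Asymptotic shape as $Q\to+\infty$}\label{secshape}

In this section we prove Theorem \ref{teoshape}. For $a\in(0,1)$ let $f_a(x):=\min(\frac xa,\frac{1-x}{1-a})$, and let $f_0(x):=1-x$ and $f_1(x):=x$. These are the profiles of double and single cones. They are the extremals of Favard's inequality $D(f)\ge0$ (see \cite{Fav} and \cite[Lemma 6.2]{GNR}), where
\[
D(f):=1-3\int_0^1f^2\qquad\text{for }f\in\C.
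\]
We need a quantitative form of this fact, and a way to distinguish between the extremals.

\begin{lemma}\label{oned}
The following statements hold.
\begin{itemize}
\item[(i)] For $f\in\C$ we have $D:=D(f)\ge0$ and $\int_0^1\log f\le-1+CD\log(e/D)$. If $D=0$, then $f=f_a$ for some $a\in[0,1]$.
\item[(ii)] For $0<a<1$ we have $\Var w_{f_a}<\Var w_{f_0}=\Var w_{f_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The nondecreasing rearrangement $g$ of $f$ belongs to $\C$. Hence $g=\int g_s\,dm(s)$ for a probability measure $m$ on $[0,1]$, where
\[
g_s(t):=\frac{\min(t/s,1)}{2-s},\qquad g_0:=\frac12.
\]
A computation gives
\[
D(g_s)=\frac{(1-s)^2}{(2-s)^2},\qquad g_s(t)-t\le\frac{(1-s)^2}{2-s}\le2D(g_s).
\]
Since $D(\cdot)$ is concave, $D=D(g)\ge\int D(g_s)\,dm\ge0$, and therefore $g(t)\le t+2D$. Integrating the logarithm gives the estimate. If $D=0$ then $g(t)=t$, so $f(a)=1$ for some $a$. By concavity $f\ge f_a$, and the two functions have the same integral.

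(ii) Let $\ell(x):=-\log(x(1-x))$, so that $w_{f_a}=\log4-\ell-2\log f_a$. All the $f_a$ have the same distribution function. Thus, with constants $c,c'$ independent of $a$,
\[
\Var w_{f_a}=c+4\int_0^1\ell\log f_a=c'+4\int_0^1\Big(\int_{\{f_a\ge s\}}\ell-\int_{\{f_1\ge s\}}\ell\Big)\frac{ds}s.
\]
The set $\{f_a\ge s\}$ is the interval $[as,as+1-s]$. Since $\ell$ is strictly convex and symmetric about $1/2$, its integral over this interval is a strictly convex function of $a$, with the same value at $a=0$ and at $a=1$.
\end{proof}

Let $E$ be a minimizer. We place it so that $[0,L]\times\{0\}$ is a diameter of $E$ in the case of \eqref{pb}, and the intersection of $E$ with its axis in the case of \eqref{pbrev}. Then \eqref{position} holds, and we define $\rho,f,\theta$ by \eqref{profile}. We choose the orientation so that $f(1/4)\le f(3/4)$.

\begin{theorem}\label{asympt}
As $Q\to+\infty$, we have
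\[
\frac L{L_Q}\to1,\qquad\frac\theta{\theta_Q}\to1,\qquad\frac{3}{\pi\rho^2L}\to1,\qquad
\frac{P(E)}{\pi\rho L}\to1,\qquad\frac{Q^2\I(E)}{\pi\rho L}\to\frac12.
\]
Moreover $f(x)\to x$ uniformly on $[0,b]$, for every $b<1$.
\end{theorem}

\begin{proof}
Define $\sigma$ by $1-\sigma=3/(\pi\rho^2L)$. By \eqref{PV},
\begin{equation}\label{sigma}
0\le D(f)\le\sigma<1,\qquad P(E)\ge\pi\rho L=\sqrt{\frac{3\pi L}{1-\sigma}}.
\end{equation}

{\it Step 1 (Leading order):} The cone $L_QZ_{\theta_Q,f_1}$ has volume one. Using it as a competitor and applying Lemma \ref{slender}, we get
\begin{equation}\label{upper}
\F(E)\le(1+o(1))\Big(\sqrt{3\pi L_Q}+\frac{4Q^2\log Q}{L_Q}\Big)=\Big(\frac32+o(1)\Big)\sqrt{3\pi L_Q}.
\end{equation}
In particular $L\les L_Q$ and $\Cap(E)\ges L_Q/\log Q$. In both problems $\rho^2\les P(E)$: for \eqref{pb} because $\rho\le L$, and for \eqref{pbrev} because $E$ contains a disk of radius $\rho/2$. Since $\Cap(E)\les L+\rho$, it follows that $L\ges L_Q/\log Q$. From $L^{-1/2}\les\rho\les P(E)/L$ we then obtain $\theta_Q\les\theta\les\theta_Q\log^2Q$, so that $\Lambda=(4+o(1))\log Q$.

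Lemmas \ref{slender} and \ref{round} now give
\begin{equation}\label{lower}
\I(E)\ge\frac1L\Big(\Lambda+\int_0^1w_f-\frac{\Var w_f+o(1)}\Lambda\Big).
\end{equation}
With $\lambda:=L/L_Q$, we deduce from \eqref{sigma}, \eqref{upper} and \eqref{lower} that
\[
\sqrt{\frac\lambda{1-\sigma}}+\frac{1-o(1)}{2\lambda}\le\frac32+o(1).
\]
The function $\sqrt\lambda+\frac1{2\lambda}$ attains its minimum $\frac32$ only at $\lambda=1$. Hence $\lambda\to1$ and $\sigma\to0$, and the lower bounds on $P(E)$ and $\I(E)$ are asymptotically equalities. This proves the five limits.

\medskip
{\it Step 2 (Selection of the single cone):} We now compare $E$ with the cone $K:=LZ_{\theta',f_1}$, where $\theta':=\theta\sqrt{1-\sigma}$. It has volume one, and
\[
P(K)\le\pi\rho L\Big(1-\frac\sigma2+C\theta\Big),\qquad 2\log\frac1{\theta'}\le\Lambda+2\sigma.
\]
By Lemma \ref{oned} (i),
\[
\int_0^1(w_{f_1}-w_f)=2\Big(1+\int_0^1\log f\Big)\les\sigma\log\frac e\sigma.
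\]
We insert these estimates, \eqref{lower} and Lemma \ref{slender} into $\F(E)\le\F(K)$. Since $\pi\rho L=(2+o(1))\Lambda Q^2/L$, we find
\[
(1-o(1))\Lambda^2\sigma\le C\Lambda\sigma\log\frac e\sigma+\Var w_f-\Var w_{f_1}+o(1).
\]
Distinguishing the cases $\sigma\ge\Lambda^{-3}$ and $\sigma<\Lambda^{-3}$, we see that the first term on the right is at most $o(1)\Lambda^2\sigma+o(1)$. Therefore
\begin{equation}\label{varineq}
\liminf_{Q\to+\infty}\Var w_f\ge\Var w_{f_1}.
\end{equation}

Along subsequences, $f$ converges locally uniformly in $(0,1)$ to an element of $\C$. Since $D(f)\to0$, the limit is some $f_a$. By \eqref{fbounds} and dominated convergence, $\Var w_f\to\Var w_{f_a}$. Lemma \ref{oned} (ii) and \eqref{varineq} force $a\in\{0,1\}$, and our choice of orientation gives $a=1$. Concavity and nonnegativity extend the uniform convergence up to $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoshape}]
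The sets $\{(x/L,y/\rho):(x,y)\in E\}$ lie in $[0,1]\times B_\pi$ and their volume tends to $\pi/3$. Any Hausdorff limit is a convex body of volume $\pi/3$ containing the origin, whose slice at $x\in(0,1)$ has perimeter $2\pi x$. By the equality case in the isoperimetric inequality, this slice is a disk of radius $x$, with some center $c(x)$.

The support function $x+c(x)\cdot e$ is concave in $x$ and nonnegative for every unit vector $e$. Hence $c$ is linear, and the limit is $\{|y-xc|\le x\le1\}$ for some $c\in B_1$. A rotation of $E$ by the angle $\theta|c|$ acts in the rescaled variables as the shear $(x,y)\mapsto(x,y-xc)$, up to an error $O(\theta^2)$. This removes $c$ and, by Theorem \ref{asympt}, concludes the proof.
\end{proof}

\section{Conical singularities for $Q$ large}\label{seccone}

We now prove Theorem \ref{teocone}. Throughout this section $Q$ is large and $o(1)$ refers to $Q\to+\infty$. We take a minimizer of \eqref{pbrev}, divide it by its length $L$, and still call it $E$. Thus $E=Z_{\theta,f}$, with profile $r=\theta f$. We denote by $r'$ the right derivative of $r$, and set $v:=v_E$, $q:=Q^2/L^3$ and $W:=q\I(E)$. By Theorem \ref{asympt} and Lemma \ref{slender},
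\begin{equation}\label{values}
\frac{P(E)}{\pi\theta}\to1,\qquad\frac W{\pi\theta}\to\frac12,\qquad\frac{|E|}{\pi\theta^2}\to\frac13,\qquad\frac{\I(E)}\Lambda\to1.
\end{equation}
Any convex body of revolution $K$ can be dilated to have the volume of $E$. Minimality thus reads
\begin{equation}\label{minimal}
\Big(\frac{|K|}{|E|}\Big)^{-2/3}P(K)+\Big(\frac{|K|}{|E|}\Big)^{1/3}q\I(K)\ge P(E)+W.
\end{equation}
We begin with two lemmas. The first one removes the volume constraint for larger competitors.

\begin{lemma}\label{outward}
If $K$ is a convex body of revolution with $E\subset K\subset[-1,1]\times B_{2\theta}$ and $|K|\le2|E|$, then
\[
P(K)-P(E)\ges\theta\Lambda\,\big(\Cap(K)-\Cap(E)\big).
\]
\end{lemma}

\begin{proof}
We have $P(K)\ge P(E)\ge W\ge q\I(K)$. Hence $t\mapsto t^{-2}P(K)+tq\I(K)$ is nonincreasing for $t^3\le2$, and \eqref{minimal} gives
\[
P(K)-P(E)\ge q\big(\I(E)-\I(K)\big)=W\I(K)\big(\Cap(K)-\Cap(E)\big).
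\]
Finally $W\ges\theta$, and $\I(K)\ges\Lambda$ by Lemma \ref{slender} applied to a cylinder.
\end{proof}

The second lemma shows that the potential decays very slowly near a thin tip. Let $\nu:=4/\Lambda$. We may assume that $\nu\le1/4$.

\begin{lemma}\label{barrier}
Assume that $E\subset\Gamma:=\{|y|\le s(x+d)\}$, with $s\in[\theta/2,3\theta]$ and $d\in[0,1]$. Let $p:=(-d,0)$, let $\vphi$ be the angle between $z-p$ and $e_1$, and let $\vphi_0:=\arctan s$. Then, for $z\notin\Gamma$ with $|z-p|\le3$,
\[
v(z)\ges\frac{|z-p|^\nu}\Lambda\log\frac{1-\cos\vphi}{1-\cos\vphi_0}.
\]
\end{lemma}

\begin{proof}
For $\vphi\in[\vphi_0,\pi]$ let
\[
g(\vphi):=\log\frac{1-\cos\vphi}{1-\cos\vphi_0}+\cos\vphi_0-\cos\vphi.
\]
Then $0\le g\les\Lambda$, and the spherical Laplacian of $g$ is $2\cos\vphi-1$. This is nonnegative for $\vphi\le\pi/3$. For $\vphi\ge\pi/3$ it is at least $-3$, while $g\ge\Lambda-\log9$ and so $\nu(\nu+1)g\ge3$. Hence $|z-p|^\nu g$ is subharmonic outside $\Gamma$, and it vanishes on $\partial\Gamma$.

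If $|z-p|=3$, then $\dist(z,E)\ge1/2$ and $v(z)\ge1-2\Cap(E)\ge1/2$. The claim follows from the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teocone}]
{\it Step 1 (The tip is a vertex):} We first prove that
\begin{equation}\label{vertex}
r(x)\le3\theta x\qquad\text{on }[0,1].
\end{equation}
For $s\in[2\theta,3\theta]$ let
\[
d(s):=\max_{x\in[0,1]}\Big(\frac{r(x)}s-x\Big)\ge0,
\]
let $b(s)$ be the smallest maximum point, and set $a(s):=b(s)+d(s)$. Both $d$ and $b$ are nonincreasing. Since $f\le1$ and $f(x)\to x$ uniformly on $[0,1/2]$, we have $a(2\theta)=o(1)$.

Fix $s$ and assume that $d=d(s)>0$. Then $E\subset\{|y|\le s(x+d)\}$, and we use as a competitor
\[
K:=\operatorname{conv}\big(E\cup\{(-d,0)\}\big).
\]
Its profile is $s(x+d)$ on $[-d,b]$ and $r$ on $[b,1]$. It satisfies the hypotheses of Lemma \ref{outward}, since $|K|-|E|\le\pi\theta^2d$. The set $E\cap\{x\le b\}$ contains the cone with vertex at the origin over the disk $\{b\}\times B_R$, where $R:=r(b)=sa$. By the monotonicity of the perimeter on convex sets,
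\[
P(K)-P(E)\le\pi R\big(\sqrt{(b+d)^2+R^2}-\sqrt{b^2+R^2}\big)\le\pi sad.
\]

On the other hand, $K$ contains the cylinder $S:=[-\frac{3d}4,-\frac d2]\times B_{sd/4}$, and $\Cap(S)\ges d/\Lambda$ by Lemma \ref{slender}. Lemma \ref{barrier} gives $v(-2d,0)\ges d^\nu$. By Harnack's inequality in $\{x<0\}$, we have $v\ges d^\nu$ on $S$. Thus \eqref{gain2} yields
\[
\Cap(K)-\Cap(E)\ges\frac{d^{1+2\nu}}\Lambda.
\]
Lemma \ref{outward} now gives $d^{2\nu}\les a$. Since $2\nu\le1/2$, we get
\begin{equation}\label{da}
d(s)\les a(s)^2,
\end{equation}
and this is also true if $d(s)=0$.

For $s'>s$, we test the definition of $d(s)$ at $x=b(s')$, where $r=s'a(s')$. This gives
\[
d(s)\ge\frac{s'}sa(s')-b(s')\ge\frac{s'-s}s\,a(s').
\]
Let $s_j:=(3-2^{-j})\theta$ and $a_j:=a(s_j)$. Together with \eqref{da}, we obtain $a_{j+1}\le C2^ja_j^2$. For $Q$ large we have $2Ca_0\le1$, and then $a_j\le2^{-j}a_0$ by induction. Therefore $d(3\theta)=0$, which is \eqref{vertex}.

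\medskip
{\it Step 2 (The tip is an exact cone):} We show that $r$ is linear on $[0,b_0]$, for an absolute constant $b_0>0$.

By \eqref{vertex}, concavity and the convergence of $f$, we have $\theta/2\le r'\le3\theta$ on $(0,1/8]$. For such $x$, the line through $(x,r(x))$ with slope $r'(x)$ generates a cone to which Lemma \ref{barrier} applies. We deduce that
\begin{equation}\label{hopf}
v(x,y)\ges\frac{x^\nu}\Lambda\,\frac\tau{r(x)}\qquad\text{if }|y|=r(x)+\tau,\quad0\le\tau\le r(x).
\end{equation}

Fix $b\le1/8$, let $m$ be the nonnegative measure $-r''$ restricted to $(0,b]$, and define
\begin{equation}\label{eta}
\eta(x):=\int(\xi-x)_+\,dm(\xi).
\end{equation}
Then $r+\eta$ is obtained from $r$ by replacing it on $[0,b]$ with its tangent line at $b$. Hence, for $t\in(0,1)$, the body $K_t\supset E$ with profile $r+t\eta$ on $[0,1]$ is convex. Its flat face at $x=0$ has area $O(t^2)$, so that
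\begin{equation}\label{dP}
\frac d{dt}P(K_t)\Big|_{t=0}=2\pi\int_0^b\Big(\eta\sqrt{1+r'^2}+\frac{rr'\eta'}{\sqrt{1+r'^2}}\Big)\,dx.
\end{equation}
Since $r'\ge0\ge\eta'$, this is at most $C\int\eta$.

We next estimate the gain in capacity. By \eqref{gain1} and the Cauchy--Schwarz inequality along radial segments,
\[
\Cap(K_t)-\Cap(E)\ge\frac12\int_{\{\eta>0\}}\frac{r(x)}{t\eta(x)}\,v^2\big|_{|y|=r(x)+t\eta(x)}\,dx.
\]
We divide by $t$ and let $t\to0$. Using \eqref{hopf}, \eqref{vertex}, Fatou's lemma and Lemma \ref{outward}, we find
\[
\int_0^b\eta\,dx\ges\frac1\Lambda\int_0^b\eta\,x^{2\nu-1}\,dx.
\]
Inserting \eqref{eta} and recalling that $\nu\Lambda=4$, this becomes
\[
\int\xi^2\,dm\ges\frac1{2\nu(1+2\nu)\Lambda}\int\xi^{1+2\nu}\,dm\ges b^{-1/2}\int\xi^2\,dm.
\]
If $b=b_0$ is a small enough absolute constant, then $m=0$.

\medskip
{\it Step 3 (Transversal dilations):} Let $A_\tau(x,y):=(x,\tau y)$ and let $\mu$ be the optimal probability measure of $E$. Set
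\[
\widetilde W(\tau):=q\int_{E\times E}\frac{d\mu(z)\,d\mu(z')}{|A_\tau(z-z')|}.
\]
This function is smooth and satisfies $\widetilde W(\tau)\ge q\I(A_\tau E)$, with equality at $\tau=1$. By \eqref{minimal}, the function $\tau^{-4/3}P(A_\tau E)+\tau^{2/3}\widetilde W(\tau)$ is minimal at $\tau=1$. If $n$ denotes the outer normal,
\[
\frac d{d\tau}P(A_\tau E)\Big|_{\tau=1}=\int_{\partial E}(1+n_1^2)\,d\H^2=P(E)+O(\theta^2),
\]
because $\int_{\partial E}|n_1|\,d\H^2\le2\pi\theta^2$. Hence, by \eqref{values},
\begin{equation}\label{transv}
\widetilde W'(1)=\tfrac13P(E)-\tfrac23W+O(\theta^2)=o(\theta).
\end{equation}

\medskip
{\it Step 4 (The cone is long):} We may assume that $b:=1-\eps>b_0$. In this step the constants, and the rate of $o(1)$, may depend on $\eps$. Let now
\[
\eta(x):=r(x)-\frac xb\,r(b)\ \text{ on }[0,b],\qquad\eta:=0\ \text{ on }[b,1].
\]
On $[0,b]$ this function is concave and nonnegative, and it vanishes at both endpoints. Consequently
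\begin{equation}\label{tent}
\int|\eta'|=2\max\eta\les\int\eta,\qquad\int x\eta\le\frac{2b}3\int\eta.
\end{equation}
The last inequality holds because $\eta$ is a superposition of tent functions on $[0,b]$, whose barycenters are at most $2b/3$.

For $t\in(0,1)$, the body $K_t$ with profile $r-t\eta$ is convex. The ratio $\eta/r$ is nonincreasing, and by Step 2 it is constant on $(0,b_0]$. Its maximum is therefore
\[
\delta:=\frac{\eta(b_0)}{r(b_0)}\les\frac1\theta\int\eta.
\]
Since $K_t\supset A_{1-t\delta}E$, we have $q\I(K_t)\le\widetilde W(1-t\delta)$. By \eqref{transv}, the derivative of the right-hand side at $t=0$ is $o(1)\int\eta$. Using $|r'|\les\theta$ on $[0,b]$, \eqref{tent} and the convergence of $f$, we also find, as in \eqref{dP},
\[
\frac d{dt}P(K_t)\Big|_{t=0}=-(2\pi+o(1))\int\eta,\qquad
\frac d{dt}|K_t|\Big|_{t=0}=-2\pi\theta\int(x+o(1))\eta.
\]
By \eqref{values}, $\frac{2P(E)-W}{3|E|}=\frac{3+o(1)}{2\theta}$. Differentiating \eqref{minimal} at $t=0^+$ and using \eqref{tent}, we conclude that
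\[
0\le-2\pi\int\Big(1-\frac32x\Big)\eta+o(1)\int\eta\le-(2\pi\eps-o(1))\int\eta.
\]
For $Q$ large this forces $\eta=0$. Thus $r$ is linear on $[0,1-\eps]$, with slope $r(b)/b=(1+o(1))\theta$. Together with Theorem \ref{asympt}, this proves the theorem.
\end{proof}

\begin{remark}\label{remsym}
Symmetry is used in an essential way in Step 1. A supporting line of the profile generates a thin cone, whereas a general convex body could end with a very short edge, near which the potential decays with an exponent larger than $1/2$. We expect minimizers of \eqref{pb} to be bodies of revolution for large $Q$. However, a formal computation indicates that at the blunt end the electric and capillary pressures are of the same order, so that a perturbative proof seems unlikely.
\end{remark}

\begin{remark}\label{remball}
For $Q^2\le3/2$ the ball $B$ of volume one is the only minimizer of \eqref{pb} and \eqref{pbrev}, up to translations. This explicit form of \cite[Theorem 1.1]{Pru} in $\R^3$ follows from two classical inequalities for convex bodies. If $M$ is $2\pi$ times the mean width, then $4\pi\Cap(E)\le M$ \cite{PS} and $3|E|M\le P(E)^2$ \cite{Sch}, with equality for balls. Writing $P(E)=tP(B)$ with $t\ge1$, we get
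\[
\F(E)\ge tP(B)+t^{-2}Q^2\I(B).
\]
The right-hand side is strictly increasing for $t\ge1$ when $2Q^2\I(B)\le P(B)$, that is, when $Q^2\le3/2$.
\end{remark}

\section{Conical points and Taylor's angle}\label{sectaylor}

In this last section $Q>0$ is fixed and $E$ is a minimizer of \eqref{pb} or \eqref{pbrev}. We assume that $0\in\partial E$ and that the tangent cone there is
\[
\Gamma:=\{|y|\le x\tan\beta\},\qquad0<\beta<\pi/2.
\]
Let $\vphi$ be the angle between $z$ and $e_1$, let $P_\nu$ be the Legendre function, and let now $\nu=\nu(\beta)$ be the first positive zero of $\nu\mapsto P_\nu(-\cos\beta)$. The function
\[
U(z):=c\,|z|^\nu P_\nu(-\cos\vphi)
\]
is positive and harmonic outside $\Gamma$. We extend it by zero to $\Gamma$, and choose $c>0$ so that $|\nabla U|=|z|^{\nu-1}$ on $\partial\Gamma$. The exponent $\nu$ is strictly increasing in $\beta$, and Taylor's angle is defined by $\nu(\beta_T)=1/2$. Of its classical value $\cos\beta_T\approx0.652$ \cite{Tay} we shall only use that
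\begin{equation}\label{numeric}
0.6<\cos\beta_T<0.7.
\end{equation}

We normalize the potential of $E$ as
\[
V:=\frac{Q\,v_E}{\sqrt{4\pi}\,\Cap(E)},\qquad\text{and set}\qquad
\D(K):=Q^2\,\frac{\Cap(K)-\Cap(E)}{\Cap(E)^2}.
\]
Dilating a competitor to unit volume, we see that every $K$ close to $E$, convex and in the case of \eqref{pbrev} of revolution, satisfies
\begin{equation}\label{quasimin}
P(K)-P(E)\ge\frac{\Cap(E)}{\Cap(K)}\,\D(K)-C\big||K|-1\big|,
\end{equation}
with $C$ depending on $Q$. In this normalization the electric pressure is $|\nabla V|^2$. The capillary pressure is the sum of the principal curvatures, which equals $\cot\beta/|z|$ on $\partial\Gamma$. Taylor's solution is therefore the cone with $\beta=\beta_T$, together with the potential $\sqrt{\cot\beta_T}\,U$.

We measure the strength of the field at scale $R$ by
\[
A(R):=\frac{V(-Re_1)}{\sqrt R\,U(-e_1)}.
\]
The following statement contains Theorem \ref{teotaylor}.

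\begin{theorem}\label{thmtaylor}
We have $\beta\le\beta_T$ and
\begin{equation}\label{strict}
\liminf_{R\to0}A(R)^2>\cot\beta.
\end{equation}
If $E$ is a body of revolution, then $E$ coincides with $\Gamma$ near the origin.
\end{theorem}

\begin{proof}
{\it Step 1 (Blow-up):} As $R\to0$, the sets $E/R$ increase to a set whose closure is $\Gamma$, and on bounded sets their boundaries are uniformly Lipschitz graphs. The functions
\[
V_R:=\frac{V(R\,\cdot)}{\sqrt R\,A(R)}
\]
are positive and harmonic outside $E/R$, vanish on $E/R$, and satisfy $V_R(-e_1)=U(-e_1)$. By the Carleson and boundary H\"older estimates they are precompact for the locally uniform convergence. By the boundary Harnack principle, $U$ is, up to a factor, the only positive harmonic function outside $\Gamma$ which vanishes on $\partial\Gamma$ (see \cite{JK} for these facts). Hence $V_R\to U$ locally uniformly. Since $\Delta V_R^2=2|\nabla V_R|^2$ in $\R^3$, the convergence is also strong in $H^1_{\rm loc}$.

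In particular $A(R/2)/A(R)\to2^{1/2-\nu}$. Thus $A(R)\to+\infty$ if $\beta<\beta_T$, and $A(R)\to0$ if $\beta>\beta_T$. To prove the first assertion, we may therefore assume by contradiction that
\begin{equation}\label{contra}
\beta\ge\beta_T\quad\text{and}\quad A(R_j)\to A\ \text{ with }A^2\le\cot\beta,\quad\text{for some }R_j\to0.
\end{equation}

\medskip
{\it Step 2 (Deformations preserving convexity):} Let $\psi\not\equiv0$ be a convex, nonincreasing, Lipschitz function on $[0,+\infty)$ with compact support. We extend $(x,y)\mapsto\psi(x)$ from $\Gamma$ to a compactly supported Lipschitz function on $\R^3$, still called $\psi$. For small $\eps>0$ the map $\Phi(z):=z+\eps\psi(z)e_1$ is bi-Lipschitz, and we set $K_j:=R_j\Phi(E/R_j)$.

Write $E=\{g_-(y)\le x\le g_+(y)\}$. Since $E\subset\Gamma$ and the axis enters the interior of $E$, the function $g_+$ is bounded away from zero. For large $j$, the set $K_j$ is thus obtained by composing $g_-$ with the convex increasing function $x+\eps R_j\psi(x/R_j)$. So $K_j$ is convex, and it is a body of revolution if $E$ is.

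The change of variables $\Phi$ turns the Dirichlet integrand into the quadratic form
\[
M\xi\cdot\xi:=(1+\eps\psi_x)|\xi|^2-2\eps\,\xi_1\nabla\psi\cdot\xi+\frac{\eps^2\xi_1^2|\nabla\psi|^2}{1+\eps\psi_x}.
\]
For a function $u$ and a convex set $F$, let
\[
\G(u,F):=\inf_\zeta\int_{\R^3}(M-{\rm Id})\nabla u\cdot(\nabla u+2\nabla\zeta)+M\nabla\zeta\cdot\nabla\zeta,
\]
where $\zeta\in\dot H^1(\R^3)$ vanishes on $F$. The Dirichlet principle gives
\[
\D(K_j)=R_j^2A(R_j)^2\,\G(V_{R_j},E/R_j).
\]
The optimal functions $\zeta_j$ are bounded in $\dot H^1$, and their weak limits vanish on $\Gamma$. Since $M-{\rm Id}$ has compact support, Step 1 yields $\liminf_j\G(V_{R_j},E/R_j)\ge\G(U,\Gamma)$.

The volume changes by $O(R_j^3)$, and $\Cap(K_j)\to\Cap(E)$. The gradients of the convex functions $g_-(R_j\,\cdot)/R_j$ converge almost everywhere and are locally bounded, so the rescaled change of perimeter converges too. Dividing \eqref{quasimin} by $R_j^2$, we obtain
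\begin{equation}\label{limitineq}
2\pi\tan^2\beta\int_0^\infty x\Big(\sqrt{1+(1+\eps\psi')^2\cot^2\beta}-\frac1{\sin\beta}\Big)dx\ge A^2\G(U,\Gamma).
\end{equation}

\medskip
{\it Step 3 (First and second variations):} The left-hand side of \eqref{limitineq} equals
\[
-2\pi\eps\sin\beta\int_0^\infty\psi\,dx+\pi\eps^2\sin^3\beta\int_0^\infty x\psi'^2\,dx+O(\eps^3).
\]
If $\beta>\beta_T$, then $A=0$ and we already have a contradiction. Let then $\beta=\beta_T$, so that $\nu=1/2$. Expanding $M$ and replacing $\zeta$ by $\eps\zeta$, we find $\G(U,\Gamma)=\eps\G_1+\eps^2\G_2+O(\eps^3)$, where
\begin{align*}
\G_1&=\int\psi_x|\nabla U|^2-2U_x\nabla\psi\cdot\nabla U,\\
\G_2&=\inf_\zeta\int|\nabla\zeta-U_x\nabla\psi|^2+2\big(\psi_x\nabla U\cdot\nabla\zeta-\zeta_x\nabla\psi\cdot\nabla U\big).
\end{align*}
The field $|\nabla U|^2e_1-2U_x\nabla U$ is divergence free outside $\Gamma$. Hence
\[
\G_1=-\sin\beta\int_{\partial\Gamma}\psi|\nabla U|^2\,d\H^2=-2\pi\sin\beta\tan\beta\int_0^\infty\psi\,dx.
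\]
At first order, \eqref{limitineq} thus gives $A^2\ge\cot\beta$. By \eqref{contra} we have $A^2=\cot\beta$, and the first-order terms cancel.

To compute $\G_2$, we note that outside $\Gamma$
\begin{equation}\label{Ux}
U_x=-\frac c2|z|^{-1/2}P_{-1/2}(-\cos\vphi)<0.
\end{equation}
By density we may therefore take $\zeta=\gamma U_x$ with $\gamma\in C_c^\infty(\R^3\setminus\Gamma)$. An integration by parts turns the last term of $\G_2$ into $2\int\zeta\,\nabla\psi\cdot\nabla U_x$. The integral then becomes
\[
\int U_x^2|\nabla(\psi-\gamma)|^2+\nabla(\gamma^2U_x)\cdot\nabla U_x,
\]
and the second term integrates to zero because $U_x$ is harmonic. At second order, \eqref{limitineq} therefore implies
\begin{equation}\label{stability}
\pi\sin^3\beta\int_0^\infty x\psi'^2\,dx\ge\cot\beta\,\inf_G\int_{\R^3\setminus\Gamma}U_x^2|\nabla G|^2,
\end{equation}
where $G$ ranges over the Lipschitz functions equal to $\psi$ on $\partial\Gamma$.

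\medskip
{\it Step 4 (Instability of Taylor's cone):} We show that \eqref{stability} fails. We have
\[
P_{-1/2}(-\cos\vphi)=\sum_{k\ge0}\binom{2k}k^2\,16^{-k}\Big(\frac{1+\cos\vphi}2\Big)^k,
\]
and for $k\ge1$ the coefficients are at most $1/(\pi k)$. By \eqref{numeric}, for $\vphi\ge\beta$,
\[
1\le P_{-1/2}(-\cos\vphi)\le1+\frac1\pi\log\frac2{1-\cos\beta}<1.61.
\]
On $\partial\Gamma$ we have $U_x^2=\sin^2\beta/|z|$, so \eqref{Ux} gives $U_x^2\ge\sin^2\beta/(2.6\,|z|)$ outside $\Gamma$. Let $t:=\log|z|$ and $\Sigma:=\mathbb S^2\setminus\Gamma$, which has area $|\Sigma|=2\pi(1+\cos\beta)$. Then
\[
\int_{\R^3\setminus\Gamma}U_x^2|\nabla G|^2\ge\frac{\sin^2\beta}{2.6}\,J,\qquad
J:=\int_\R\int_\Sigma G_t^2+|\nabla_\Sigma G|^2.
\]

For $T$ large, we choose $\psi'(x):=-\min(1,1/x)$ on $(0,e^T)$ and $\psi:=0$ on $[e^T,+\infty)$. This function is convex, and $\int x\psi'^2=T+\frac12$. On $\partial\Gamma$, the function $G$ is affine in $t$, with slope $-1$, on an interval of length $T$. We claim that
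\[
J\ge|\Sigma|\,(T-C\sqrt T).
\]
To see this we may assume $J\le|\Sigma|T$. Let $\bar G(t)$ be the mean of $G(t,\cdot)$ over $\Sigma$. By the trace and Poincar\'e inequalities on $\Sigma$, there is a point within distance one from each end of the interval at which $\bar G$ differs from the boundary value of $G$ by at most $C\sqrt T$. Between these two points $\bar G$ varies by at least $T-C\sqrt T$. The claim follows from $J\ge|\Sigma|\int\bar G'^2$ and the Cauchy--Schwarz inequality.

Dividing \eqref{stability} by $T$ and letting $T\to+\infty$, we get
\[
2.6\sin^2\beta\ge2\cos\beta\,(1+\cos\beta),\qquad\text{that is,}\qquad\cos\beta\le\frac{13}{23}.
\]
This contradicts \eqref{numeric}. Hence $\beta\le\beta_T$ and \eqref{strict} holds.

\medskip
{\it Step 5 (Exact cones):} Let finally $E$ be a body of revolution, with profile $r$. Its axis is that of $\Gamma$, and $r(0)=0$, $r'(0)=\tan\beta$. Fix $a>0$ with $\cot\beta<a^2<\liminf A(R)^2$.

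Let $z\in\partial E$ be close to the origin and let $R:=|z|$. A supporting line of the profile of $E/R$ at $z/R$ generates a circular cone $\Gamma'\supset E/R$. Let $U'$ be the analogue of $U$ for this cone. As $z\to0$, the vertex of $\Gamma'$ tends to $0$ and its half-angle tends to $\beta$. By Step 1, $V_R-U'$ is then uniformly small in the ball of radius $1/2$ about $z/R$. In this ball $\partial\Gamma'$ is uniformly smooth, and $V_R-U'$ is harmonic outside $\Gamma'$ and nonnegative on $\partial\Gamma'$. The maximum principle gives, near $z/R$ and outside $\Gamma'$,
\[
V_R\ge U'-o(1)\dist(\cdot,\Gamma').
\]
The gradient of $V$ has nontangential limits at almost every point of $\partial E$ (see \cite{Dah,Jer}). We conclude that these limits satisfy $|\nabla V(z)|^2\ge a^2/|z|$ almost everywhere near the origin.

For small $b>0$, define $\eta$ by \eqref{eta}, and let $K_t$ be the body with profile $r+t\eta$. In what follows $o(1)$ refers to $b\to0$. By \eqref{gain1} and Fatou's lemma,
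\[
\liminf_{t\to0}\frac{\D(K_t)}t\ge2\pi\int_0^b|\nabla V|^2r\eta\,dx\ge2\pi(a^2\sin\beta-o(1))\int_0^b\eta.
\]
Since $\eta'\le0$ and $\int x\eta'=-\int\eta$, formula \eqref{dP} gives
\[
\frac d{dt}P(K_t)\Big|_{t=0}=2\pi\Big(\frac1{\cos\beta}-\tan\beta\sin\beta+o(1)\Big)\int_0^b\eta=2\pi(\cos\beta+o(1))\int_0^b\eta.
\]
The derivative of the volume is $o(1)\int\eta$. As $a^2\sin\beta>\cos\beta$, inequality \eqref{quasimin} forces $\eta=0$ for $b$ small. This means that $r$ is linear on $[0,b]$.
\end{proof}

\end{document}
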